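\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\ov}{\overline}
\newcommand{\Teich}{\mathcal{T}}
\newcommand{\QF}{\mathcal{QF}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Nb}{\mathcal{N}}
\newcommand{\Vb}{\mathcal{V}}
\newcommand{\Db}{\mathcal{D}}
\newcommand{\MF}{\operatorname{MF}}
\newcommand{\PMF}{\operatorname{PMF}}
\newcommand{\QD}{\operatorname{QD}}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\hor}{\mathbf{H}}
\newcommand{\wt}{\mathbf{w}}

\newtheorem{theorem}{\rm\bf Theorem}[section]
\newtheorem{proposition}[theorem]{\rm\bf Proposition}
\newtheorem{lemma}[theorem]{\rm\bf Lemma}
\newtheorem{definition}[theorem]{\rm\bf Definition}
\newtheorem{remark}[theorem]{\rm\bf Remark}
\newtheorem{question}[theorem]{\rm\bf Question}

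\begin{document}

\title[Foliations at infinity: image and fibres]{The image and the fibres of the measured foliations at infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\lambda(M)$ be the pair of horizontal measured foliations of the two Bers differentials of a quasi-Fuchsian manifold $M$, as defined by Choudhury and Markovi\'c. We prove that, in every genus, only heavy closed leaves can prevent a pair of non-zero measured foliations from being of the form $\lambda(M)$. Every pair whose closed leaves have small enough weight is realised, whether or not it fills. A pair without closed leaves is realised by infinitely many manifolds, and after a change of marking these accumulate on every doubly degenerate manifold. In particular, almost every fibre of $\lambda$ is infinite.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Notation}
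Throughout, $\Sigma$ is a closed oriented surface of genus $g\ge 2$, and $d=3g-3$. We write:

\medskip
$\Teich=$ the Teichm\"uller space of $\Sigma$,

$\Mod=$ the mapping class group of $\Sigma$,

$\QF=$ the space of marked quasi-Fuchsian manifolds, with Fuchsian locus $\F$,

$\QD(X)=$ the space of holomorphic quadratic differentials on $X\in\Teich$,

$\MF=$ the space of measured foliations, with projectivisation $\PMF$,

$\hor(\phi)=$ the horizontal foliation of $\phi\in\QD(X)$, with measure $|\im\sqrt{\phi}\,|$.
\medskip

\noindent
The class of $F\neq 0$ in $\PMF$ is $[F]$. Two measured foliations \emph{fill} if no non-zero measured foliation has zero intersection number with both of them.

The closed leaves of $F\in\MF$ form finitely many maximal cylinders. The transverse measure across such a cylinder is the \emph{weight} of its leaves. We let
$$
\wt(F)=\text{the largest weight of a closed leaf of } F,
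$$
and we set $\wt(F)=0$ if $F$ has no closed leaves.

\subsection{Two quadratic differentials}
For $X,Y\in\Teich$, let $M(X,Y)\in\QF$ be the manifold whose conformal boundary consists of $X$ and the mirror image $\ov Y$. Let
$$
\beta(X,Y)\in\QD(X)
$$
be the image of $\ov Y$ under the Bers embedding based at $X$. This is the Schwarzian derivative of the conformal map from the upper half-plane onto the component of the domain of discontinuity which covers $X$. It is continuous in $(X,Y)$, and it vanishes if and only if $X=Y$.

On the other hand, by the theorem of Hubbard and Masur \cite{h-m}, for each $F\in\MF$ there is a unique
$$
q_F(X)\in\QD(X)\qquad\text{with}\qquad \hor(q_F(X))=F.
$$
It is continuous in $(X,F)$, and $q_{sF}=s^2q_F$. Its $L^1$-norm is the extremal length of $F$ on $X$ \cite{ker}. Both $\beta$ and $q_F$ are natural with respect to $\Mod$.

\subsection{The map $\lambda$}
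We use the definition given by Choudhury and Markovi\'c \cite{c-m}. We have rewritten its second component using the mirror symmetry between $M(X,Y)$ and $M(Y,X)$.

\begin{definition}\label{def-main}
The map $\lambda:\QF\setminus\F\to\MF\times\MF$ is given by
$$
\lambda\big(M(X,Y)\big)=\big(\hor(\beta(X,Y)),\,\hor(\beta(Y,X))\big).
$$
Its two components are the measured foliations at infinity.
\end{definition}

Thus $\lambda(M(X,Y))=(F^+,F^-)$ if and only if
\begin{equation}\label{eq-system}
\beta(X,Y)=q_{F^+}(X),\qquad \beta(Y,X)=q_{F^-}(Y).
\end{equation}
The following three questions are posed for this map in \cite{c-m}, following Schlenker \cite{schlenker}.

\begin{question}\label{question-1}
Which pairs of measured foliations lie in the image of $\lambda$?
\end{question}

\begin{question}\label{question-2}
Must the two foliations at infinity fill?
\end{question}

\begin{question}\label{question-3}
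Is $\lambda$ injective?
\end{question}

\begin{remark}
The questions are modelled on the bending laminations of the convex core. These always fill. Bonahon and Otal \cite{b-o} proved that every filling pair whose closed leaves have weight less than $\pi$ is a pair of bending laminations. Dular and Schlenker \cite{d-s} proved that this pair determines the manifold.
\end{remark}

Earlier work on these questions concerns manifolds close to $\F$. Choudhury and Markovi\'c \cite{c-m} showed that the foliations at infinity fill on a neighbourhood of $\F$, and that all small multiples of a given filling pair are realised in this neighbourhood. Choudhury \cite{choudhury} had obtained existence and local uniqueness for small multiples of generic filling pairs.

\subsection{The main results}
We show that the global behaviour of $\lambda$ is entirely different from its behaviour near $\F$.

\begin{theorem}\label{thm-main-1}
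For every $g\ge 2$ and $k\ge 1$ there exists $w(g,k)>0$ with the following property. If $F^+$ and $F^-$ are any non-zero measured foliations with $\wt(F^\pm)<w(g,k)$, then there are at least $k$ pairwise non-isometric quasi-Fuchsian manifolds $M$ such that $\lambda(M)=(F^+,F^-)$.
\end{theorem}

No relation between $F^+$ and $F^-$ is assumed, and there is no restriction on the size of their minimal components. Some bound on closed leaves is needed. Set
$$
\MF(w)=\{F\in\MF: F\neq 0,\ \wt(F)<w\}.
$$

\begin{theorem}\label{thm-main-2}
For every $g\ge 2$ we have:
\begin{enumerate}
\item $\MF(w(g,1))^2\subset\lambda(\QF\setminus\F)\subset\MF\big(\pi\sqrt{3/2}\big)^2$;
\item $(F,F)$ lies in the image of $\lambda$ for every $F\in\MF(w(g,1))$;
\item the fibre of $\lambda$ over every pair of non-zero foliations without closed leaves is infinite.
\end{enumerate}
\end{theorem}

Part (1) answers Question \ref{question-1} up to the value of the bound on the weights. We do not determine what happens between the two bounds. Parts (2) and (3) answer Questions \ref{question-2} and \ref{question-3} in the negative, in every genus. The pairs in (3) form a residual set of full measure, so injectivity fails almost everywhere.

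In fact, a single fibre exhibits all doubly degenerate geometries. By a doubly degenerate manifold we mean a hyperbolic structure on $\Sigma\times\mathbb R$ without cusps, both of whose ends are degenerate.

\begin{theorem}\label{thm-main-3}
Let $F^+$ and $F^-$ be non-zero measured foliations without closed leaves, and let $N$ be a doubly degenerate manifold. There are $M_n\in\lambda^{-1}(F^+,F^-)$ and $\varphi_n\in\Mod$ such that $\varphi_nM_n$ converges algebraically to a manifold isometric to $N$.
\end{theorem}

\begin{remark}\label{rem-sign}
In \cite{schlenker} and \cite{choudhury} one takes the Schwarzian derivative of the inverse map, which is $-\beta$. The foliations in Definition \ref{def-main} are therefore the vertical foliations of the differentials used there. This sign plays no role in the arguments of \cite{c-m}, but it does in ours (see Remark \ref{rem-sign-2}). Our theorems concern the map $\lambda$ of \cite{c-m}. We make no claim about the horizontal foliations of $-\beta$.
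\end{remark}

\subsection{Outline}
We solve (\ref{eq-system}) among surfaces obtained by inserting long cylinders along a pants decomposition. On such a surface a quadratic differential is determined by its constant Fourier coefficients in these cylinders. We compute these coefficients asymptotically for $\beta(X,Y)$, and for $q_{s\nu}(X)$, where $\nu$ is the attracting foliation of a pseudo-Anosov map and $s$ is small. The first computation is uniform over all $Y$ which lie in the direction of $\nu$. The limiting equation has a non-degenerate solution.

We then use the mapping class group. If the closed leaves of $F^\pm$ are light, there are $\varphi,\psi\in\Mod$ which move $F^+$ and $F^-$ close to small multiples of $\nu$. They can be chosen so that each of the two boundary components sees the other in the direction of $\nu$. The two equations in (\ref{eq-system}) then almost decouple, and a degree argument solves them together.

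The additive estimate for the complex length in Lemma \ref{lemma-length} is in the spirit of Minsky's pivot theorem for punctured torus groups \cite{minsky}. See also Bromberg \cite{bromberg} for the relation between short geodesics and Schwarzian derivatives. Closed leaves play the same role here as in the classification of $\Mod$-orbit closures by Lindenstrauss and Mirzakhani \cite{l-m}, although we need only an elementary lemma.

\section{Surfaces with long cylinders}\label{sec-cyl}

\subsection{The surface $X(z)$}
Fix a pants decomposition $P=\{c_1,\dots,c_d\}$. Choose $X_0\in\Teich$ in which the curves $c_j$ have disjoint annular neighbourhoods with holomorphic coordinates
$$
w_j\in\{|\im w|<2\}/\Z,\qquad c_j=\{\im w_j=0\}.
$$
Let $z=(z_1,\dots,z_d)\in\C^d$, with $m_j=\re z_j\ge 2$. Cut $X_0$ along each $c_j$ and insert the cylinder
$$
C_j=\{0\le \im w\le m_j\}/\Z,
$$
attaching it by $w=w_j$ below and by $w=w_j+iz_j$ above. We mark the resulting surface by the map to $X_0$ which collapses each segment $[x,x+iz_j]$, $x\in\mathbb R$, to a point. This defines a continuous family $X(z)\in\Teich$.

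The coordinate $w$ on $C_j$ extends to $S_j/\Z$, where
$$
S_j=\{-2<\im w<m_j+2\}.
$$
For $0\le\im w\le m_j$ we put $\delta(w)=\min\{\im w,\,m_j-\im w\}$.

Let $R$ be one of the closed pairs of pants into which $P$ cuts $X_0$. Adding to each boundary curve an open collar of height $1$ from the adjacent cylinder gives a surface $R^+\subset X(z)$ which does not depend on $z$. Unless stated otherwise, the constants below depend only on $X_0$ and its coordinates.

\subsection{Holomorphic functions on a long cylinder}
In this subsection we drop the index $j$. If $u$ is holomorphic and $1$-periodic on $S$, we let $a(u)=\int_0^1u(x+iy)\,dx$, which is independent of $y$.

\begin{lemma}\label{lemma-fourier}
If $|u|\le K$ on the lines $\im w=-1$ and $\im w=m+1$, then
$$
|u(w)-a(u)|\le CKe^{-2\pi\delta(w)},\qquad 0\le \im w\le m.
$$
\end{lemma}

\begin{proof}
Write $u=\sum u_ke^{2\pi ikw}$. Estimate $u_k$ on the lower line when $k>0$, and on the upper line when $k<0$. Then sum the two geometric series.
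\end{proof}

\begin{lemma}\label{lemma-koebe}
Suppose $\Phi:S\to\C$ is holomorphic and injective, and $\Phi(w+1)=\Phi(w)+1$. Then $|\Phi'(w)-1|\le Ce^{-2\pi\delta(w)}$ for $0\le\im w\le m$. In particular, $\Phi(w)-w$ has bounded oscillation on this strip.
\end{lemma}

\begin{proof}
Let $\im w\in\{-1,m+1\}$. The image of the open unit disc about $w$ omits $\Phi(w)+1$, so $|\Phi'(w)|\le 4$ by the Koebe quarter theorem. Apply Lemma \ref{lemma-fourier} to $\Phi'$, noting that $a(\Phi')=1$. The last statement follows because $\Phi(w)-w$ is periodic.
\end{proof}

\subsection{The constant terms}
For $\phi\in\QD(X(z))$ write $\phi=u(w)\,dw^2$ on $S_j/\Z$, and set $a_j(\phi)=a(u)$.

\begin{lemma}\label{lemma-inj}
If all $m_j$ are large enough, and $a_j(\phi)=0$ for every $j$, then $\phi=0$.
\end{lemma}

\begin{proof}
Otherwise there are $z^n$, with all real parts tending to infinity, and non-zero $\phi_n\in\QD(X(z^n))$ whose constant terms vanish. Fix a metric on each pair of pants $R$, and normalise $\phi_n$ so that its maximum over these is $1$. By Lemma \ref{lemma-fourier} we have $|\phi_n|\le Ce^{-2\pi\delta}$ on the cylinders.

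Each $R$, with three half-infinite cylinders attached, is a thrice punctured sphere. A subsequence of $\phi_n$ converges on each of these spheres, and the limit is non-zero on at least one of them. The decay estimate says that the limit has at most simple poles at the punctures. A thrice punctured sphere carries no such non-zero quadratic differential.
\end{proof}

\section{The Bers embedding in a long cylinder}

\subsection{The constant term of $\beta$}
Fix $j$ and drop it from the notation. Regard $S$ as a subset of the universal cover of $X(z)$, and let $\gamma\in\pi_1(\Sigma)$ act on it by $w\mapsto w+1$.

Given $Y\in\Teich$, let $\rho$ be the holonomy of $M(X(z),Y)$. Let $f$ be the equivariant conformal map from the universal cover of $X(z)$ onto a component of the domain of discontinuity. Put the repelling and attracting fixed points of $\rho(\gamma)$ at $0$ and $\infty$. Then $\log f$ is single-valued, and
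$$
\log f(w+1)=\log f(w)+L
$$
for some $L\in\C$ with $\re L>0$. The function
$$
\Phi=\frac{\log f}{L}
$$
satisfies the assumptions of Lemma \ref{lemma-koebe}. Let $\ell$ be the hyperbolic length of $c$ on $X(z)$.

\begin{lemma}\label{lemma-beta}
When $m$ is large, the following hold uniformly in $z$ and $Y$:
$$
\re\frac{2\pi}{L}\ge m,\qquad \frac{\pi}{\ell}=m+O(1),\qquad
a\big(\beta(X(z),Y)\big)=\frac{\ell^2-L^2}{2}+O(e^{-\pi m}).
$$
\end{lemma}

\begin{proof}
Since $f$ is injective, $\Phi$ embeds the cylinder $C$ in the torus $\C/(\Z+\frac{2\pi i}{L}\Z)$, whose area is $\re(2\pi/L)$. The image has area $\int_C|\Phi'|^2\ge m$. This gives the first statement, which is a form of the Bers inequality \cite{bers}. In particular $|L|\le 2\pi/m$.

Apply the same construction to the Fuchsian uniformisation. We obtain $f_0=e^{\ell\Phi_0}$, where $\Phi_0$ maps the universal cover of $X(z)$ onto a horizontal strip of height $\pi/\ell$. Each of the points $w=0$ and $w=iz$ lies on a fixed loop in a pair of pants $R$ which does not commute with the loop $c$. By the Schwarz lemma applied to $R^+$, these loops have bounded hyperbolic length. By the Margulis lemma, the displacement of the two points under $\gamma$ is therefore bounded below. Hence $\Phi_0(0)$ and $\Phi_0(iz)$ lie within a bounded Euclidean distance of the boundary of the strip. Their heights differ by $m+O(1)$, by Lemma \ref{lemma-koebe}. This gives the second statement.

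Finally, write $\mathcal S$ for the Schwarzian derivative in the coordinate $w$. We have $\beta=(\mathcal Sf-\mathcal Sf_0)\,dw^2$, and
$$
\mathcal Sf=-\frac{L^2}{2}(\Phi')^2+\mathcal S\Phi,\qquad
\mathcal Sf_0=-\frac{\ell^2}{2}(\Phi_0')^2+\mathcal S\Phi_0 .
$$
On the line $\im w=m/2$, Lemma \ref{lemma-koebe} and the Cauchy estimates show that $\Phi'-1$, $\Phi_0'-1$, $\mathcal S\Phi$ and $\mathcal S\Phi_0$ are all $O(e^{-\pi m})$. Integrating over a period gives the third statement.
\end{proof}

\subsection{The complex length}
The next lemma determines $L$ up to a bounded additive error in $2\pi/L$.

\begin{lemma}\label{lemma-length}
Suppose that $\re z^n_j\to\infty$ for every $j$, and that the holonomies $\rho_n$ of $M(X(z^n),Y_n)$ converge algebraically. Then, along a subsequence,
$$
\frac{2\pi}{L^n_j}=z^n_j+O(1),\qquad 1\le j\le d,
$$
with a constant which may depend on the sequence.
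\end{lemma}

\begin{proof}
Fix $j$. The limit $\rho$ of $\rho_n$ is discrete and faithful \cite{jorgensen}. By Lemma \ref{lemma-beta} we have $L^n\to0$, so $\rho(\gamma)$ is parabolic. In this proof we use a coordinate on the sphere in which $\rho_n\to\rho$ and $\rho(\gamma)(\xi)=\xi+1$.

Let $\widetilde R$ and $\widetilde R'$ be the lifts of the enlarged pairs of pants on the two sides of $S$. Let $G$ and $G'$ be their stabilisers, both of which contain $\gamma$. They contain the points $p=\{w=0\}$ and $p'=\{w=iz^n_j\}$ respectively. By our choice of marking, the triples $(\widetilde R,G,p)$ and $(\widetilde R',G',p')$ do not depend on $n$.

We claim that a subsequence of $f_n$ converges on $\widetilde R$ to an injective map. Choose M\"obius maps $A_n$ so that $A_nf_n$ sends three fixed points of $\widetilde R$ to $0,1,\infty$. A subsequence of $A_nf_n$ converges to an injective map, and hence $A_n\rho_nA_n^{-1}$ converges on $G$. If the sequence $A_n$ were unbounded, $\rho(G)$ would fix a point of the sphere. This is impossible for a discrete non-abelian free group. The claim follows, and the same argument applies to $\widetilde R'$.

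Since the limit maps are injective and equivariant, the limits of $f_n(p)$ and $f_n(p')$ are not fixed by $\rho(\gamma)$. So these two sequences are bounded in $\C$.

Let $u_n$ and $v_n$ be the repelling and attracting fixed points of $\rho_n(\gamma)$. Both tend to $\infty$. The map
$$
B_n(\xi)=\frac{1-\xi/u_n}{1-\xi/v_n}=1+\Big(\frac1{v_n}-\frac1{u_n}\Big)\frac{\xi}{1-\xi/v_n}
$$
conjugates $\rho_n(\gamma)$ to multiplication by $e^{L^n}$. Evaluating it at $\rho_n(\gamma)(0)$, which tends to $1$, we find that $1/v_n-1/u_n=L^n(1+o(1))$. Thus $B_n=1+O(|L^n|)$ on bounded sets, and
$$
\frac{B_nf_n(p')}{B_nf_n(p)}=\exp\big(O(|L^n|)\big).
$$
On the other hand, by Lemma \ref{lemma-koebe} the left hand side equals
$$
\exp\big(L^n(\Phi_n(p')-\Phi_n(p))\big)=\exp\big(L^n(iz^n_j+O(1))\big).
$$
Therefore $z^n_j+O(1)=2\pi k_n/L^n$ for some $k_n\in\Z$. Take real parts. Since $\re(2\pi/L^n)\ge\re z^n_j\to\infty$, we get $k_n=1$ for large $n$.
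\end{proof}

\subsection{An estimate which is uniform in $Y$}
Fix a pseudo-Anosov class $h\in\Mod$ with dilatation $\Lambda>1$ and invariant foliations $\nu$ and $\nu^*$, normalised by
$$
h\nu=\Lambda\nu,\qquad h\nu^*=\Lambda^{-1}\nu^*,\qquad i(\nu,\nu^*)=1.
$$
Recall that $\nu$ has positive intersection number with every essential closed curve. Moreover, $i(\nu,\mu)=0$ only if $\mu$ is a multiple of $\nu$ \cite{flp}. The same holds for $\nu^*$.

\begin{definition}
Let $\Nb$ be a neighbourhood of $[\nu]$ in $\PMF$. We say that $Y\in\Teich$ is $\Nb$-admissible if it has a simple closed geodesic of length at most $1$ whose class lies in $\Nb$.
\end{definition}

We use Thurston's double limit theorem \cite{thurston,otal} in the following form. \emph{If $X_n\to[\mu]$ and $Y_n\to[\mu']$ in the Thurston compactification, and if $\mu$ and $\mu'$ fill, then $M(X_n,Y_n)$ has an algebraically convergent subsequence.}

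\begin{proposition}\label{prop-beta}
Let $K$ be a compact subset of $\{\zeta\in\C^d:\re\zeta_j>0\text{ for all }j\}$, and let $\eta>0$. There are $s_0>0$ and a neighbourhood $\Nb$ of $[\nu]$ such that
$$
\Big|\,s^{-2}a_j\big(\beta(X(\zeta/s),Y)\big)-\frac{\pi^2}{2(\re\zeta_j)^2}+\frac{2\pi^2}{\zeta_j^2}\Big|<\eta
$$
for all $j$, all $\zeta\in K$, all $0<s\le s_0$, and all $\Nb$-admissible $Y$.
\end{proposition}

\begin{proof}
Suppose not. Then the inequality fails along sequences $s_n\to0$, $\zeta^n\in K$ and $Y_n$, where $Y_n$ has a simple closed geodesic $\gamma_n$ of length at most $1$, and $[\gamma_n]\to[\nu]$.

Choose $t_n\to0$ with $t_n\gamma_n\to\nu$. The length of $t_n\gamma_n$ on $Y_n$ tends to zero. Hence $Y_n$ leaves every compact set, and each of its limit points in $\PMF$ has zero intersection number with $\nu$. So $Y_n\to[\nu]$.

The curves of $P$ are pinched on $X(\zeta^n/s_n)$. A subsequence of these surfaces therefore converges to some $[\mu]$ with $i(\mu,c_1)=0$. Then $[\mu]\ne[\nu]$, so $\mu$ and $\nu$ fill. By the double limit theorem, Lemma \ref{lemma-length} applies to a further subsequence. Together with Lemma \ref{lemma-beta} it gives
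$$
\frac{L^n_j}{s_n}=\frac{2\pi}{\zeta^n_j}+o(1),\qquad \frac{\ell^n_j}{s_n}=\frac{\pi}{\re\zeta^n_j}+o(1).
$$
The last formula in Lemma \ref{lemma-beta} now shows that the inequality holds for large $n$, which is a contradiction.
\end{proof}

\section{The Hubbard--Masur differential in a long cylinder}

Set $\kappa_j=i(\nu,c_j)>0$. In this section the constants may also depend on $\nu$ and on the compact set $K$ from Proposition \ref{prop-beta}.

\begin{proposition}\label{prop-hm}
As $t\to\infty$ we have, uniformly for $\zeta\in K$,
$$
a_j\big(q_\nu(X(t\zeta))\big)\longrightarrow-\kappa_j^2\,\frac{\ov{\zeta_j}^{\,2}}{(\re\zeta_j)^2}.
$$
\end{proposition}

\begin{proof}
Let $z=t\zeta$ and $q=q_\nu(X(z))$. Fix $j$, and write $a=a_j(q)$ and $z_j=m+i\tau$. Note that $m$ is comparable to $t$, and $\tau=O(t)$.

\medskip\noindent
\emph{Step 1: bounds on $q$.} The map $X(2,\dots,2)\to X(z)$ which is affine on the cylinders, and the identity elsewhere, has dilatation $O(t)$. Since $\|q\|_1$ is the extremal length of $\nu$, we get $\|q\|_1=O(t)$. By the mean value inequality, $|q|=O(t)$ on each pair of pants $R$. Also $m|a|\le\|q\|_1$. Using Lemma \ref{lemma-fourier} we obtain, on $C_j$,
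\begin{equation}\label{eq-q}
a=O(1),\qquad q(w)=a+O\big(te^{-2\pi\delta(w)}\big).
\end{equation}
The middle circle of $C_j$ has $q$-length at least $\kappa_j$. So $|a|\ge\kappa_j^2/2$ when $t$ is large.

\medskip\noindent
\emph{Step 2: the natural coordinate.} By (\ref{eq-q}), on the strip $\{\delta\ge\log t\}$ there is a periodic branch of $\sqrt q$. Let $b$ be its mean value. Then
$$
b^2=a+o(1),\qquad \sqrt q=b+O(te^{-2\pi\delta}).
$$
Thus $\sqrt q$ has a primitive $W$ such that $W(w)-bw$ is periodic and uniformly $o(1)$ on this strip. Since $\re(W'/b)>0$, the map $W$ is injective there. By Rouch\'e's theorem its image contains the convex set $b\cdot\{\delta\ge\log t+1\}$. It follows that any two points of $\{\delta\ge\log t+2\}$ are joined by a straight segment of the flat metric $|q|$.

Let $T$ be the $\mathbb R$-tree dual to $\nu$. It does not depend on $z$. Let $\pr$ be the equivariant projection from the universal cover of $X(z)$ to $T$ along the horizontal leaves of $q$. It is $1$-Lipschitz for the flat metric, and the distance in $T$ between the ends of a straight segment equals the transverse measure of that segment. Hence
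\begin{equation}\label{eq-tree}
d_T(\pr x,\pr y)=|\im(W(x)-W(y))|,\qquad x,y\in\{\delta\ge\log t+2\}.
\end{equation}
The translation length of $\gamma$ on $T$ is $\kappa_j$. Taking $y=x+k$ in (\ref{eq-tree}), and letting $k\to\infty$, gives
\begin{equation}\label{eq-b1}
|\im b|=\kappa_j.
\end{equation}

\medskip\noindent
\emph{Step 3: the twisting.} Let $p=\{w=0\}$ and $p'=\{w=iz_j\}$, and let $G$ and $G'$ be as in the proof of Lemma \ref{lemma-length}. Choose free generators $g_1,g_2$ of $G$. The group $\pi_1(\Sigma)$ acts freely on $T$, because $\nu$ crosses every essential closed curve. So $g_1$ and $g_2$ have axes in $T$. These axes share no ray, as otherwise the commutator of $g_1$ and $g_2$ would fix a point.

By Step 1, each $g_i$ moves $p$ by $O(\sqrt t)$ in the flat metric. Hence $\pr p$ lies within $O(\sqrt t)$ of both axes, and so within $O(\sqrt t)$ of a fixed base point of $T$. The same holds for $\pr p'$. Therefore
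$$
d_T(\pr p,\pr p')=O(\sqrt t).
$$
Let $x=i(\log t+2)$ and $y=iz_j-i(\log t+2)$. By (\ref{eq-q}), the flat distances from $p$ to $x$, and from $p'$ to $y$, are $O(\sqrt t)$. Now (\ref{eq-tree}) gives $\im(ibz_j)=O(\sqrt t)$, that is,
\begin{equation}\label{eq-b2}
m\re b-\tau\im b=O(\sqrt t).
\end{equation}
By (\ref{eq-b1}) and (\ref{eq-b2}) we have $b=\pm i\kappa_j\ov{z_j}/m+o(1)$. Squaring proves the proposition.
\end{proof}

\section{Comparing $\beta(X,Y)$ and $q_F(X)$}

Propositions \ref{prop-beta} and \ref{prop-hm} show that the equation $\beta=q_{s\nu}$ on $X(\zeta/s)$ is approximated by the system $\Psi_j(\zeta_j)=0$, where
$$
\Psi_j(\zeta)=\frac{\pi^2}{2x^2}-\frac{2\pi^2}{\zeta^2}+\kappa_j^2\,\frac{\ov\zeta^{\,2}}{x^2},\qquad \zeta=x+iy,\quad x>0.
$$
This function vanishes at the real point
$$
e_j=\frac{\pi\sqrt{3/2}}{\kappa_j}.
$$
At this point we have
$$
\frac{\partial\Psi_j}{\partial x}=\frac{3\pi^2}{e_j^3},\qquad
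\frac{\partial\Psi_j}{\partial y}=\frac{4\pi^2i}{e_j^3}-\frac{2\kappa_j^2i}{e_j}=\frac{\pi^2i}{e_j^3}.
$$
So we can fix $0<r<\min_j e_j$ and $\eta>0$ such that, for every $j$,
\begin{equation}\label{eq-out}
\re\big(\Psi_j(\zeta)\,\ov{(\zeta-e_j)}\big)>3\eta r\qquad\text{when } |\zeta-e_j|=r.
\end{equation}
Let $\Db=\{\zeta\in\C^d:|\zeta_j-e_j|\le r\text{ for all }j\}$.

\begin{proposition}\label{prop-out}
There are $s_0>0$ and a neighbourhood $\Nb$ of $[\nu]$ with the following property. For each $0<\sigma\le s_0$ there is a neighbourhood $\Vb$ of $\nu$ in $\MF$ such that
$$
\re\Big(a_j\big(\beta(X,Y)-q_{s\nu'}(X)\big)\,\ov{(\zeta_j-e_j)}\Big)>0,\qquad X=X(\zeta/s),
$$
whenever $\sigma/\Lambda\le s\le\sigma$, $\nu'\in\Vb$, $Y$ is $\Nb$-admissible, $\zeta\in\Db$, and $|\zeta_j-e_j|=r$.
\end{proposition}

\begin{proof}
Take $s_0$ and $\Nb$ from Proposition \ref{prop-beta}, with $K=\Db$. Decrease $s_0$ so that the error in Proposition \ref{prop-hm} is less than $\eta$ for $t\ge1/s_0$.

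Given $\sigma$, the surfaces $X=X(\zeta/s)$, with $\zeta\in\Db$ and $\sigma/\Lambda\le s\le\sigma$, form a compact family. By continuity there is $\Vb$ such that $|a_j(q_{\nu'}(X)-q_\nu(X))|<\eta$ on this family for all $\nu'\in\Vb$.

Since $q_{s\nu'}=s^2q_{\nu'}$, the number $s^{-2}a_j(\beta(X,Y)-q_{s\nu'}(X))$ lies within $3\eta$ of $\Psi_j(\zeta_j)$. The proposition follows from (\ref{eq-out}).
\end{proof}

We decrease $s_0$ further so that the following hold for all $\zeta\in\Db$ and $s\le s_0$. Lemma \ref{lemma-inj} applies to $X(\zeta/s)$, and the curves of $P$ have length at most $1$ on it. We are also free to shrink $\Nb$.

\begin{remark}\label{rem-sign-2}
If $\beta$ is replaced by $-\beta$, the limiting equation becomes $\pi^2(\zeta^2-4x^2)=2\kappa_j^2|\zeta|^4$, which has no solution with $x>0$. This is where the sign in Remark \ref{rem-sign} enters.
\end{remark}

\section{Moving a pair of foliations by mapping classes}

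\subsection{Shrinking a foliation}
The following lemma is the only step of the construction which uses the bound on the closed leaves.

\begin{lemma}\label{lemma-shrink}
For every neighbourhood $\mathcal O$ of $0$ in $\MF$ there is $w>0$ such that the $\Mod$-orbit of every $F\in\MF(w)$ meets $\mathcal O$.
\end{lemma}

\begin{proof}
Up to $\Mod$ there are finitely many train tracks on $\Sigma$ without redundant bivalent switches. Fix representatives. Choose $w$ so that every measure on one of them, with all branch weights less than $w$, defines a point of $\mathcal O$.

Let $F\in\MF(w)$, and realise it as a measured geodesic lamination. Its $\epsilon$-neighbourhood collapses along short transverse arcs to a train track carrying $F$, and the lengths of these arcs tend to zero with $\epsilon$ \cite[Chapter 1]{p-h}. The weight of a branch is the measure of such an arc. The atoms of the transverse measure are the closed leaves, so by compactness these weights are at most $\wt(F)+o(1)$ as $\epsilon\to0$. Thus they are less than $w$ for small $\epsilon$. A mapping class takes this track to one of our representatives.
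\end{proof}

\subsection{Two mapping classes at once}
Recall that $h^k\to[\nu]$ uniformly on compact subsets of $\PMF\setminus\{[\nu^*]\}$ (see \cite{flp,ivanov}).

\begin{lemma}\label{lemma-pair}
Let $\sigma>0$, and let $\Vb\subset\MF$ and $\Nb\subset\PMF$ be neighbourhoods of $\nu$ and $[\nu]$. There is $w>0$ such that for all $F^+,F^-\in\MF(w)$ there are $\varphi,\psi\in\Mod$ with:
\begin{enumerate}
\item $\varphi F^+=s\nu'$ and $\psi F^-=s'\nu''$, where $s,s'\in[\sigma/\Lambda,\sigma]$ and $\nu',\nu''\in\Vb$;
\item $[\varphi\psi^{-1}c_1]\in\Nb$ and $[\psi\varphi^{-1}c_1]\in\Nb$.
\end{enumerate}
\end{lemma}

\begin{proof}
Shrink $\Nb$ so that $\mu\in\Vb$ whenever $[\mu]\in\Nb$ and $i(\mu,\nu^*)=1$. Choose $u_1,\dots,u_4\in\Mod$ such that the points $u_n^{-1}[\nu^*]$ are distinct. Then choose an open neighbourhood $\mathcal R$ of $[\nu^*]$ such that the sets $u_n^{-1}\mathcal R$ are disjoint. Thus
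\begin{equation}\label{eq-one}
\text{for each }\xi\in\PMF,\text{ we have } u_n\xi\in\mathcal R\text{ for at most one }n.
\end{equation}
Fix $k_0$ with $h^k(\PMF\setminus\mathcal R)\subset\Nb$ for all $k\ge k_0$. Let $w$ be given by Lemma \ref{lemma-shrink} for
$$
\mathcal O=\{F: i(u_nF,\nu^*)<\sigma\Lambda^{-k_0}\text{ for }n=1,\dots,4\}.
$$

Let $F^\pm\in\MF(w)$, and choose $g_\pm\in\Mod$ with $g_\pm F^\pm\in\mathcal O$. By (\ref{eq-one}) there is a set $I$ of three indices $n$ for which $[u_ng_+F^+]\notin\mathcal R$. For $n\in I$ the number $i(u_ng_+F^+,\nu^*)$ is positive, and each application of $h$ multiplies it by $\Lambda$. So there is $k_n\ge k_0$ such that $\varphi_n=h^{k_n}u_ng_+$ satisfies
$$
\sigma/\Lambda<i(\varphi_nF^+,\nu^*)\le\sigma,\qquad [\varphi_nF^+]\in\Nb .
$$
Hence $\varphi_n$ satisfies (1). In the same way we find a set $J$ of three indices, and classes $\psi_l=h^{k'_l}u_lg_-$, $l\in J$, which satisfy (1) for $F^-$.

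The first condition in (2) holds for $(\varphi_n,\psi_l)$ unless $u_n[g_+\psi_l^{-1}c_1]\in\mathcal R$. By (\ref{eq-one}), for each $l$ this happens for at most one $n$. Likewise, for each $n$ the second condition fails for at most one $l$. So at most six of the nine pairs in $I\times J$ are excluded.
\end{proof}

\section{Proofs of the main theorems}

\subsection{Proof of Theorem \ref{thm-main-1}}\label{sec-proof}
Let $s_0$ and $\Nb$ be as in Proposition \ref{prop-out}, and let $0<\sigma\le s_0$. Take $\Vb$ from that proposition, and then $w=w_\sigma$ from Lemma \ref{lemma-pair}. Given $F^\pm\in\MF(w_\sigma)$, let $\varphi,\psi,s,s'$ be as in Lemma \ref{lemma-pair}. For $\zeta,\zeta'\in\Db$ set
$$
X_\zeta=\varphi^{-1}X(\zeta/s),\qquad Y_{\zeta'}=\psi^{-1}X(\zeta'/s').
$$
The curve $\varphi\psi^{-1}c_1$ has length at most $1$ on $\varphi Y_{\zeta'}$, so this surface is $\Nb$-admissible. Similarly $\psi X_\zeta$ is $\Nb$-admissible.

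Define a continuous map $E=(E^+,E^-):\Db\times\Db\to\C^d\times\C^d$ by
\begin{align*}
E^+_j(\zeta,\zeta')&=a_j\big(\beta(\varphi X_\zeta,\varphi Y_{\zeta'})-q_{\varphi F^+}(\varphi X_\zeta)\big),\\
E^-_j(\zeta,\zeta')&=a_j\big(\beta(\psi Y_{\zeta'},\psi X_\zeta)-q_{\psi F^-}(\psi Y_{\zeta'})\big).
\end{align*}
By Proposition \ref{prop-out} we have $\re\big(E_j^+\,\ov{(\zeta_j-e_j)}\big)>0$ when $|\zeta_j-e_j|=r$. In the same way, $\re\big(E_j^-\,\ov{(\zeta'_j-e_j)}\big)>0$ when $|\zeta'_j-e_j|=r$. Therefore the straight line homotopy from $E$ to the map $(\zeta-e,\zeta'-e)$ has no zero on the boundary of $\Db\times\Db$. The latter map has degree one, so $E$ vanishes at some point $(\zeta,\zeta')$.

By Lemma \ref{lemma-inj}, the two quadratic differentials which appear in the definition of $E$ vanish at this point. By naturality, $X_\zeta$ and $Y_{\zeta'}$ solve (\ref{eq-system}). Since $F^+\neq0$, the manifold $M=M(X_\zeta,Y_{\zeta'})$ is not Fuchsian, and $\lambda(M)=(F^+,F^-)$.

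By Lemma \ref{lemma-beta} and the collar lemma, the systoles of both components of the conformal boundary of $M$ lie in $[\sigma/C,C\sigma]$, where $C$ does not depend on $\sigma$ or $F^\pm$. Choose $\sigma_1,\dots,\sigma_k\le s_0$ for which these intervals are disjoint, and let $w(g,k)=\min_n w_{\sigma_n}$. The $k$ resulting manifolds are pairwise non-isometric. \qed

\subsection{Proof of Theorem \ref{thm-main-2}}
Only the second inclusion in (1) does not follow directly from Theorem \ref{thm-main-1}. If $X\ne Y$, then $\beta=\beta(X,Y)$ is non-zero. Suppose that $\hor(\beta)$ has a cylinder of closed leaves of weight $w$.

In the natural coordinate of $\beta$, the universal cover of this cylinder is a strip of height $w$. Its hyperbolic metric has density $\pi/w$ along the central line. By the Schwarz lemma, the density $\varrho$ of the hyperbolic metric of $X$ satisfies $\varrho<\pi/w$ there. The Kraus--Nehari inequality $|\beta|\le\frac32\varrho^2$ gives
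$$
1<\frac{3\pi^2}{2w^2},
$$
that is, $w<\pi\sqrt{3/2}$. The same argument applies to $\beta(Y,X)$. \qed

\subsection{Proof of Theorem \ref{thm-main-3}}
Let $\mu^+$ and $\mu^-$ be measured laminations supported on the two ending laminations of $N$. These two supports are minimal, filling and distinct. Simple closed curves, and attracting foliations of pseudo-Anosov classes, are dense in $\PMF$. Choose curves $\alpha_n$ with $[\alpha_n]\to[\mu^+]$, and attracting foliations $\nu_n$ with $[\nu_n]\to[\mu^-]$.

The pants decomposition and the pseudo-Anosov class in our construction were arbitrary. For each $n$, carry out the construction with $c_1=\alpha_n$ and $\nu=\nu_n$, and with neighbourhoods $\Nb$ whose diameters tend to zero. Since $\wt(F^\pm)=0$, the argument in Section \ref{sec-proof} applies for every $n$. It gives $M_n\in\lambda^{-1}(F^+,F^-)$ and $\varphi_n\in\Mod$ such that $\varphi_nM_n=M(X_n,Y_n)$ has the following properties. The curve $\alpha_n$ has length at most $1$ on $X_n$. Some curve $\gamma_n$, with $[\gamma_n]\to[\mu^-]$, has length at most $1$ on $Y_n$.

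As in the proof of Proposition \ref{prop-beta}, the limit points of $X_n$ and $Y_n$ in $\PMF$ have zero intersection number with $\mu^+$ and $\mu^-$ respectively. So they have the same supports as $\mu^+$ and $\mu^-$, and they fill. By the double limit theorem, a subsequence of $\varphi_nM_n$ converges algebraically to some $N'$.

By the Bers inequality, $\alpha_n$ and $\gamma_n$ have length at most $2$ in $\varphi_nM_n$. Rescale these curves so that they converge to $\mu^+$ and $\mu^-$. The lengths of the rescaled curves tend to zero. The length of a measured lamination is jointly continuous in the lamination and the representation \cite{brock}, so $\mu^+$ and $\mu^-$ have length zero in $N'$. Their supports are therefore the two ending laminations of $N'$. A doubly degenerate manifold is determined up to isometry by its ending laminations \cite{b-c-m}, so $N'$ is isometric to $N$. \qed

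\end{document}
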